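\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\CC{\mathbb C}
\def\k{\kappa}
\def\q{\mathbf q}
\def\p{\mathbf p}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\Large\bf Classification of the integrable symplectic maps}

\smallskip
{\Large\bf with a central force in $N$ dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The symplectic maps $\q_{n+1}+\q_{n-1}=f(\q_n^2)\,\q_n$ with $N\ge2$ degrees of freedom, with or without centrifugal terms, have $(2N-3)$ integrals that do not depend on $f$. For an arbitrary analytic $f$ we prove that a further integral, either entire or rational of any degree, exists only for the linear, McMillan and autonomous discrete Painlev\'e I maps. The same holds for meromorphic integrals in involution with the $sl(2)$ Casimir. The polynomial case settles a conjecture of Gubbiotti and Latini. As applications, we find all central potentials whose St\"ormer--Verlet discretization has an exact modified energy in these classes, and all round thin lenses with such an integral. The proof uses large complex values of the Casimir as an anti-integrable limit, so that no parameter of the map has to be small or large.
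\end{abstract}

\section{Introduction}

A symplectic map with $N$ degrees of freedom is {\it Liouville integrable} if it preserves $N$ functionally independent functions in involution, and {\it superintegrable} if it preserves further independent functions as well. In contrast to a flow, a map comes with no conserved Hamiltonian. Thus, while every central potential is integrable in continuous time, it is not obvious for which functions $f$ the same is true of
\be
\q_{n+1}+\q_{n-1}=f(\q_n^2)\,\q_n,\qquad \q^2=\sum_{i=1}^N q_i^2 .
\label{map}
\ee
These maps include the St\"ormer--Verlet scheme for any central force, and the one-turn map of an axially symmetric storage ring with one thin nonlinear lens.

Integrable maps of this kind have been found by prescribing the form of the integral and solving for the force. For $N=1$ this was done by McMillan~\cite{McM} and Suris~\cite{Suris}. Versions of the McMillan map with several degrees of freedom appear in \cite{McL,Garnier,DP}. Gubbiotti, Latini and Tapley~\cite{GLT} observed that (\ref{map}) has an $sl(2)$ coalgebra symmetry, so it inherits the $(2N-3)$ universal integrals of \cite{BR,BH}. These fall one commuting integral short of integrability. Gubbiotti and Latini~\cite{GL} then added centrifugal terms and looked for the missing integral among polynomials of low degree in the $sl(2)$ generators. They obtained systems with integrals of degrees 1, 2 and 3, and conjectured that no other system in the family has a polynomial integral of this kind.

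A computation at fixed degree cannot decide this question, and it says nothing about transcendental integrals. The closest results without a degree bound that we know of concern $N=1$ and rational forces. They restrict the force under the assumption that there is a meromorphic solution of finite order~\cite{AHH,HK}.

Here we solve the problem for every $N\ge2$, arbitrary centrifugal terms and any analytic $f$, and for classes of integrals much wider than the polynomial one. The $sl(2)$ symmetry reduces the map to a family of plane maps labelled by the value of the Casimir. We show that for suitable large complex values of this label the equations of motion almost decouple from one time step to the next. This is an anti-integrable limit in the sense of Aubry and Abramovici~\cite{AA}, but it takes place inside the phase space of one fixed map. It produces complex horseshoes for every meromorphic force outside the known list. A separate argument disposes of the forces that are not meromorphic.

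Section 2 states the classification and reduces it to a single orbit of $SL(2,\CC)$. Section 3 gives a criterion that excludes integrals on such an orbit, and Section 4 applies it to all forces. Section 5 contains the applications and some remaining questions.

\section{The integrable maps with a central force}

Let $N\ge2$, let $b_1,\dots,b_N$ be constants, and put
\be
J_i=\begin{pmatrix} p_i^2+b_i/q_i^2& q_ip_i\\ q_ip_i& q_i^2\end{pmatrix},
\qquad
J=\sum_{i=1}^N J_i=\begin{pmatrix} v&w\\ w&u\end{pmatrix},
\qquad C=\det J .
\ee
The complex phase space $X$ will be either $\CC^{2N}$, with all $b_i=0$, or the product of the $N$ quadrics $\det J_i=b_i$, with arbitrary $b_i$. A matrix $A\in SL(2,\CC)$ acts on $X$ by $(p_i,q_i)^T\mapsto A(p_i,q_i)^T$ in the first case and by $J_i\mapsto AJ_iA^T$ in the second. This action is generated by the Hamiltonians $u,v,w$, which span an $sl(2)$ algebra with Casimir $C$.

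We need the following facts from \cite[Theorem 1]{BH}. The {\it universal integrals}
\be
C^{(m)}=\det(J_1+\dots+J_m),\qquad C_{(m)}=\det(J_{N-m+1}+\dots+J_N),
\label{univ}
\ee
where $m=2,\dots,N$ and $C^{(N)}=C_{(N)}=C$, are $(2N-3)$ independent $SL(2,\CC)$-invariant functions. A function $H(u,v,w)$ that is not a function of $C$ is independent of them, and $H,C^{(2)},\dots,C^{(N)}$ are in involution. Since generic orbits have dimension three, every $SL(2,\CC)$-invariant meromorphic function depends functionally on (\ref{univ}).

Let $f$ be holomorphic on a disc $U\subset\CC^*=\CC\setminus\{0\}$. On the set $u\in U$ we define
\be
T_f(z)=\begin{pmatrix}0&1\\-1&f(u(z))\end{pmatrix}\cdot z .
\ee
This map is symplectic, since it is the flow of a function of $u$ followed by a fixed element of $SL(2,\CC)$. It preserves each orbit of the group, and hence the functions (\ref{univ}). On $\CC^{2N}$ it is (\ref{map}), with $\p_n=\q_{n-1}$. With centrifugal terms it is the family studied in \cite{GL},
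$$
\sqrt{q_{i,n+1}^2q_{i,n}^2-b_i}+\sqrt{q_{i,n}^2q_{i,n-1}^2-b_i}=f(\q_n^2)\,q_{i,n}^2 .
$$
By an {\it integral} we mean a meromorphic function $I$ on $X$ such that $I\circ T_f=I$ on the set $u\in U$.

\medskip
\noindent
{\bf Theorem 1.} {\it Let $N\ge2$.

\noindent
{\rm (a)} The map $T_f$ has the additional integral $H$ in the cases
\begin{align}
f&=\frac{a}{c_0+c_1u}, & H&=c_0(u+v)+c_1uv-aw, \label{fam1}\\
f&=\sigma+\frac{\beta}{u},\quad \sigma=\pm1, & H&=(u+v-2\sigma w)(uv-2\beta w+\beta^2). \label{fam2}
\end{align}
These maps are Liouville integrable and have $(2N-2)$ independent integrals.

\noindent
{\rm (b)} Let $f$ be any other holomorphic function on $U$, and let $I$ be an integral of $T_f$ which is
{\rm (i)} holomorphic, or {\rm (ii)} rational, or {\rm (iii)} in involution with $C$.
Then $I$ is $SL(2,\CC)$-invariant, and so depends functionally on the universal integrals.

\noindent
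{\rm (c)} For $X=\CC^{2N}$, statement {\rm (b)} remains true if $I$ is only given for $\p\in\CC^N$ and $\q$ in a polydisc $W$ on which $\q^2\in U$. Here $I$ has to be conserved whenever two consecutive positions lie in $W$, and in {\rm (ii)} it need only be rational in $\p$.}
\medskip

We add a few comments on the statement.
\begin{itemize}
\item The maps in (a) are known \cite{McL,DP,GLT,GL}. The family (\ref{fam1}) consists of the linear and McMillan maps, including the limit $f=a/u$. The family (\ref{fam2}) consists of vector versions of the autonomous discrete Painlev\'e I equation. The new assertions are (b) and (c).

\item The integrals $H$ have degrees 1, 2 and 3 in the generators. Therefore the polynomial case of (b) proves the conjecture of \cite{GL}.

\item Outside the list there is no set of $N$ independent commuting integrals in any of the three classes. Indeed, such integrals would commute with $u$ and be independent of it, which would give $(N+1)$ independent functions in involution.

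\item No global assumption is made on $f$. Forces with branch points or natural boundaries are included.
\end{itemize}

\noindent
{\bf Proof.} The map acts on the generators by
$$
(v,w,u)\longmapsto (u,\ fu-w,\ v-2fw+f^2u).
$$
Both functions $H$ are symmetric in $u$ and $v$. The first one equals $(c_0+c_1u)v+c_0u-aw$, and its invariance follows by substituting $(c_0+c_1u)f=a$. The second one satisfies
$$
uH=\big[(w-\sigma u)^2+C\big]\big[(w-\beta)^2+C\big],
$$
and $w\mapsto\sigma u+\beta-w$ exchanges the two factors. Neither $H$ is a function of $C$, so (a) follows.

Next we reduce (c) to (b). The function $I$ is meromorphic on $\CC^N\times W$, the function $I\circ T_f^{-1}$ is meromorphic on $W\times\CC^N$, and they agree on $W\times W$. The union of these two sets is a complete Reinhardt domain whose envelope of holomorphy is $\CC^{2N}$. Meromorphic functions, like holomorphic ones, extend to the envelope of holomorphy~\cite{KS}. Thus $I$ extends to $\CC^{2N}$. The extension is an integral because the set $\q^2\in U$ is connected. Properties (i) and (iii) pass to the extension. In case (ii) the extension is rational in $\p$ and in $\q$ separately, and an analytic function with this property is rational \cite[Chapter IX]{BM}.

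It remains to prove (b), for which we pass to one orbit of the group. For $\k\ne0$ let
$$
G_\k=\{\p=(x_0,y_0),\ \q=(x_1,y_1)\ :\ x_0y_1-x_1y_0=\k\}.
$$
We regard $(x,y)$ as null coordinates in the complex Euclidean plane, so that
$$
v=x_0y_0,\qquad u=x_1y_1,\qquad r:=x_0y_1=w+\k/2,\qquad uv=r(r-\k),
$$
and $C=-\k^2/4$. The group $SL(2,\CC)$ acts simply transitively on $G_\k$, and $T_f$ is defined there as before. It commutes with the scaling $(x_j,y_j)\mapsto(sx_j,y_j/s)$, $s\in\CC^*$. We say that a function has {\it weight} $k\in\mathbb Z$ if the scaling multiplies it by $s^k$.

Suppose that $I$ is not $SL(2,\CC)$-invariant. The smooth points $z\in X$ at which $I$ is holomorphic and has a non-zero derivative along the orbit form an open dense set. The polynomial $C$ is not constant, so it omits at most finitely many values. Hence for a dense set of $\k$ there is such a point with $C(z)=-\k^2/4$. Symmetric matrices with the same non-zero determinant are congruent under $SL(2,\CC)$, so we can choose $Z\in G_\k$ with $J(Z)=J(z)$. The map $A\cdot Z\mapsto A\cdot z$ from $G_\k$ to $X$ is equivariant and preserves $J$, so it commutes with $T_f$. It pulls $I$ back to a non-constant meromorphic integral on $G_\k$.

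In each of the three cases this gives a non-constant integral with a weight. In case (i) we take a non-constant term of the Laurent series with respect to the scaling. In case (ii) we do the same with the Laurent expansion at $s=0$. Each term is conserved, because $T_f$ commutes with the scaling. In case (iii) the pull-back already has weight zero, since both the scaling and the Hamiltonian flow of $C$ move a point along the one-dimensional stabilizer of $J$. Statement (b) is therefore a consequence of the following result, which is proved in Sections 3 and 4. \hfill$\Box$

\medskip
\noindent
{\bf Proposition 2.} {\it Suppose that, for a dense set of $\k\in\CC^*$, the map $T_f$ has a non-constant meromorphic integral of some weight on $G_\k$. Then $f$ is of the form {\rm(\ref{fam1})} or {\rm(\ref{fam2})}.}

\section{Chains of complex orbits}

From now on we write $g(u)=uf(u)$. A meromorphic function of weight $k$ on $G_\k$ can be expressed in two ways,
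$$
\Phi=x_0^k\,\varphi(v,r)=x_1^k\,\chi(u,r),
$$
with $\varphi$ and $\chi$ meromorphic on $\CC^*\times\CC$. Since $x_1/x_0=(r-\k)/v$, we have
\be
\varphi(v,r)=\Big(\frac{r-\k}{v}\Big)^k\chi\Big(\frac{r(r-\k)}{v},\,r\Big).
\label{rel}
\ee
Along an orbit $(x_n,y_n)$ of (\ref{map}), the quantities $u_n=x_ny_n$ and $r_n=x_ny_{n+1}$ obey
\be
u_nu_{n+1}=r_n(r_n-\k),\qquad r_{n-1}+r_n=\k+g(u_n).
\label{red}
\ee
Thus $\Phi$ is conserved exactly when
\be
\varphi\big(u,\,g(u)+\k-r\big)=\chi(u,r).
\label{FE}
\ee

For $|t|<|\k|^2/4$ define, with the principal square root,
$$
\rho(t)=\frac\k2\Big(\sqrt{1+4t/\k^2}-1\Big)=\frac t\k\Big(1+O(t/\k^2)\Big).
$$
The equation $r(r-\k)=t$ has the two distinct roots $\k/2\pm(\k/2+\rho(t))$. Let $e_n=\pm1$ be the sign that gives $r_n$, and put $\rho_n=\rho(u_nu_{n+1})$. Then (\ref{red}) becomes
\be
g(u_n)=\frac{e_{n-1}+e_n}{2}\,\k+e_{n-1}\rho_{n-1}+e_n\rho_n ,
\label{E}
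\ee
and the ratio $m_n=x_{n+1}/x_n$ is
\be
m_n=\frac{u_{n+1}}{\k+\rho_n}\quad(e_n=+1),\qquad\quad
m_n=-\frac{\k+\rho_n}{u_n}\quad(e_n=-1).
\label{m}
\ee
In (\ref{E}) the neighbours of $u_n$ enter only through $\rho$, which is the source of the decoupling at large $\k$.

Let $g$ be holomorphic on an open set $\Omega\subset\CC^*$, not necessarily connected. Consider a finite, strongly connected directed graph. Each vertex $s$ carries a pair of signs, which stands for $(e_{n-1},e_n)$, and a domain $D_s\subset\Omega$ that is conformally a disc. We impose three conditions.
\begin{itemize}
\item[(C1)] For each edge $s\to s'$, the second sign of $s$ is the first sign of $s'$, and $|uu'|<|\k|^2/4$ on $D_s\times D_{s'}$.
\item[(C2)] Different vertices with the same pair of signs have disjoint domains.
\item[(C3)] For each path $s_-\to s\to s_+$ there is a holomorphic map $F$ from $D_{s_-}\times D_s\times D_{s_+}$ into a compact subset of $D_s$, such that $u_n=F(u_{n-1},u_n,u_{n+1})$ implies (\ref{E}).
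\end{itemize}

As in the Earle--Hamilton theorem~\cite{EH}, condition (C3) gives a contraction. Identify each $D_s$ with the unit disc, and choose $\theta<1$ with $|F|<\theta$ for all the maps $F$. The Schwarz--Pick lemma, applied to $F/\theta$, shows that $F$ is $\theta$-Lipschitz for the Poincar\'e distance, where we use the maximum of the three distances on the product.

Consequently, along each two-sided path $(s_n)$ the equations $u_n=F(u_{n-1},u_n,u_{n+1})$ have a unique solution with $u_n\in D_{s_n}$. The same holds for a one-sided path, with the value at its end vertex prescribed arbitrarily. A periodic path gives a periodic solution, and we denote by $\mu$ the product of the $m_n$ over one period. We call the above data a {\it chain for $g$ at $\k$} if, in addition,
\begin{itemize}
\item[(C4)] infinitely many periodic paths have $|\mu|\ne1$.
\end{itemize}

The next lemma adapts the classical argument that a horseshoe excludes analytic integrals~\cite{Moser}, so as to allow for poles and weights.

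\medskip
\noindent
{\bf Lemma 3.} {\it Let $\Phi$ be a meromorphic function of weight $k$ on $G_\k$ that satisfies {\rm(\ref{FE})} for $u\in\Omega$. If there is a chain for $g$ at $\k$, then $\Phi$ is constant.}
\medskip

\noindent
{\bf Proof.} Assume that $\Phi$ is not constant. For a solution along a path put $z_n=(u_n,r_n)$. All $u_n$ are non-zero, so (\ref{red}) defines a local biholomorphism that takes $z_n$ to $z_{n+1}$, and $m_n\ne0$. By (\ref{rel}) and (\ref{FE}),
\be
\varphi(z_n)=m_n^k\,\varphi(z_{n+1})
\label{coc}
\ee
as an identity of meromorphic germs. The point $z_0$ determines the whole solution. It therefore determines the signs and, by (C2), the path, apart from a prescribed end vertex.

Hence (C4) gives infinitely many periodic points $z_0$ with $|\mu|\ne1$ in a compact subset of $\CC^*\times\CC$. The indeterminacy points of $\varphi$ form a discrete set, so one of these periodic points, say $z_*$, is not among them. After replacing $\Phi$ by $1/\Phi$ if necessary, $\varphi$ is holomorphic at $z_*$.

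Suppose first that $k=0$ or $|\mu^k|<1$. Fix a vertex $s_0$ and a value $u_0\in D_{s_0}$. The graph is strongly connected and, by (C4), is not a single cycle. So there are infinitely many paths $(s_n)_{n\ge0}$ that follow the periodic path of $z_*$ from some time $n_0\ge1$ on. For such a path, let $d_n$ be the Poincar\'e distance from $u_n$ to the corresponding term of the periodic solution. These distances are bounded, and
$$
d_n\le\theta\max(d_{n-1},d_n,d_{n+1})\qquad(n>n_0).
$$
Thus $d_n\to0$, and $z_n\to z_*$ along an arithmetic progression. By (\ref{coc}), $\varphi$ is holomorphic at $z_0$ and
$$
\varphi(z_0)=(m_0\cdots m_{n-1})^k\,\varphi(z_n).
$$
In the limit we get $\varphi(z_0)=c$, where $c=\varphi(z_*)$ if $k=0$ and $c=0$ if $k\ne0$.

Different paths give different values of $r_0$, all in a bounded set. The meromorphic function $\varphi(u_0,\cdot)$ therefore equals $c$ identically. Since $u_0\in D_{s_0}$ was arbitrary, $\varphi\equiv c$ and $\Phi$ is constant.

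If $|\mu^k|>1$, fix $u_1$ instead and use paths $(s_n)_{n\le1}$ that follow the periodic path in the distant past. Now $\varphi(z_0)=(m_{-n}\cdots m_{-1})^{-k}\varphi(z_{-n})$ gives $\varphi(z_0)=0$, that is, $\chi(u_1,r_0)=0$. The same reasoning shows that $\chi\equiv0$. Both cases contradict our assumption. \hfill$\Box$

\section{The non-integrable forces}

We now prove Proposition 2. Call $\k$ {\it admissible} if $G_\k$ carries a non-constant integral with a weight. Admissible values are dense. By Lemma 3, we reach a contradiction as soon as we find chains for an open set of $\k$, built from a function that satisfies (\ref{FE}).

We first give a general construction, then show that $g$ is rational of degree at most one, and finally examine the remaining functions. Throughout, $\delta=1/\k$. All estimates refer to $\k\to\infty$ and are uniform on the domains $D_s$.

\medskip
\noindent
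$\bullet$ {\em Forces with two inverse branches}. Suppose that, for a fixed $\eta>0$ and a sequence $\k\to\infty$, the function $g$ has two holomorphic inverse branches $\psi_1,\psi_2$ on the disc $\Delta=\{|t-\k|<\eta|\k|\}$, with disjoint images in $\CC^*$ and with
\be
\psi_1=o(\k),\qquad \psi_2=O(\k).
\label{two}
\ee
The function $g$ may vary along the sequence. Take two vertices $1,2$, both with signs $(+,+)$, the domains $D_s=\psi_s(\Delta)$, and the edges $1\to1$, $1\to2$, $2\to1$. Along every edge $uu'=o(\k^2)$, so $\rho=o(\k)$. Then
$$
F=\psi_s(\k+\rho_{n-1}+\rho_n)
$$
satisfies (C3). By (\ref{m}), an edge ending at 1 has $m_n=o(1)$, and an edge ending at 2 has $m_n=O(1)$. The vertex 2 is never visited twice in a row, so $|\mu|<1$ on all periodic paths. We thus have a chain for each large $\k$ of the sequence, and the same domains work for all nearby $\k$.

\medskip
\noindent
$\bullet$ {\em Continuation of the force}. Fix an admissible $\k$. Write $\varphi=P_1/Q_1$ and $\chi=P_2/Q_2$, with $P_i,Q_i$ holomorphic on $\CC^*\times\CC$. The points $(u,t)\in\CC^*\times\CC$ such that
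\be
P_1(u,t+\k-r)\,Q_2(u,r)=P_2(u,r)\,Q_1(u,t+\k-r)\quad\text{for all }r
\label{gamma}
\ee
form an analytic set. By (\ref{FE}) it contains the graph of $g$.

This set is not all of $\CC^*\times\CC$. Otherwise $\varphi$ and $\chi$ would be one and the same function of their first argument. Replacing $r$ by $\k-r$ in (\ref{rel}) would give $(r-\k)^k=(-r)^k$, so $k=0$. Then (\ref{rel}) would make $\Phi$ constant.

The graph of $g$ therefore lies in a closed irreducible analytic curve $\Gamma\subset\CC^*\times\CC$. This curve is the smallest analytic set containing the graph, so it does not depend on $\k$. By (\ref{gamma}), every local branch $t=g_1(u)$ of $\Gamma$ satisfies (\ref{FE}) for every admissible $\k$.

Suppose that the projection of the normalization of $\Gamma$ to the $u$-plane is injective. Then $\Gamma$ is the graph of a holomorphic extension of $g$ to a domain $\Omega\subset\CC^*$. Since $\Gamma$ is closed, $g\to\infty$ at every boundary point of $\Omega$ in $\CC^*$. Near such a point, $1/g$ extended by zero is continuous, and it is holomorphic wherever it does not vanish. By Rad\'o's theorem it is holomorphic. Hence $\CC^*\setminus\Omega$ is discrete and $g$ is meromorphic on $\CC^*$.

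\medskip
\noindent
$\bullet$ {\em Multivalued forces}. If the projection is not injective, then $\Gamma$ has two different branches $g_1$ and $g_1+\omega$ over some disc. By (\ref{FE}), $\omega(u)$ is a period of $\varphi(u,\cdot)$. Thus all the functions $g_1+j\omega$, $j\in\mathbb Z$, satisfy (\ref{FE}) for every admissible $\k$. We show that this is impossible.

Assume first that $\omega$ is not constant. Since it is an open map, there are distinct points $a_1,a_2$ at which $\omega$ and $\omega'$ do not vanish, and positive integers $n_1,n_2$ with $n_1\omega(a_1)=n_2\omega(a_2)$. Take small disjoint discs about these points and put
$$
g^{(j)}=g_1+jn_i\,\omega\quad\text{near }a_i,\qquad \k_j=jn_1\omega(a_1).
$$
As $j\to\infty$, the function $g^{(j)}/\k_j$ tends to the univalent function $\omega/\omega(a_i)$ near $a_i$. Hence $g^{(j)}$ has two bounded inverse branches on a disc $|t-\k_j|<\eta|\k_j|$, with $\eta$ fixed. So (\ref{two}) holds, which is a contradiction.

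Assume next that $\omega\ne0$ is constant, and fix an admissible $\k$. By (\ref{FE}) and analytic continuation, both $\varphi$ and $\chi$ have period $\omega$ in $r$ everywhere. Put $r_j=r+j\omega$. Comparing (\ref{rel}) at $r_j$ and at $r_{j+1}$, with $v=r_j(r_j-\k)/u$, we obtain
\be
\chi(u,r)=\Big(\frac{r_{j+1}-\k}{r_j-\k}\Big)^k\chi(\lambda_ju,r),
\qquad \lambda_j=\frac{r_{j+1}(r_{j+1}-\k)}{r_j(r_j-\k)} .
\label{per}
\ee
As $j\to\infty$, the terms of order $1/j$ give $2u\,\partial_u\chi+k\chi=0$. Hence $u^k\chi^2$ does not depend on $u$, and the square of (\ref{per}) reduces to
$$
\Big(1+\frac{\k\omega}{(r_j-\k)\,r_{j+1}}\Big)^k=1 .
$$
It follows that $k=0$ and that $\varphi=\chi$ is a non-constant function of $r$ alone. Differentiating (\ref{FE}) in $u$ now gives $g'=0$. Then $\Gamma$ is a horizontal line and has only one branch, again a contradiction.

We conclude that $g$ is meromorphic on $\CC^*$, and that it satisfies (\ref{FE}) away from its poles.

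\medskip
\noindent
$\bullet$ {\em Transcendental forces and rational forces of higher degree}. Take $\eta=1/2$. For large $\k$, a finite pole of order $l$ gives $l$ bounded inverse branches on $\Delta$. A pole of order $l$ at infinity gives $l$ branches of size $O(|\k|^{1/l})$. Hence (\ref{two}) holds if $g$ has at least two poles in $\CC^*$, counted with multiplicity. It also holds if $g$ is rational of degree at least two.

If $g$ is transcendental with at most one pole in $\CC^*$, it has an isolated essential singularity at $\infty$ or at $0$. In the first case $g=\mathcal G+O(1)$ near infinity, with $\mathcal G$ entire and transcendental. We use the following consequence of the Wiman--Valiron theorem~\cite{Hayman}. There are points $a_j\to\infty$, at which $|\mathcal G|$ attains its maximum on the circle $|u|=|a_j|$, and numbers $\nu_j\to\infty$ such that
$$
\mathcal G\big(a_je^{\zeta/\nu_j}\big)\big/\mathcal G(a_j)\longrightarrow e^{\zeta}
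$$
locally uniformly in $\zeta\in\CC$. Put $\k_j=\mathcal G(a_j)$. Since $\mathcal G$ is transcendental, $a_j=o(\k_j)$. The same limit holds with $g$ in the numerator. By Rouch\'e's theorem, the branches $\zeta=\log(t/\k_j)$ and $\zeta=\log(t/\k_j)+2\pi i$ perturb to two different inverse branches of $g$ on $\Delta$. Both are $O(a_j)$, so (\ref{two}) holds. For an essential singularity at $0$ we use the variable $1/u$ and obtain bounded branches.

Only the functions $g=\alpha u+\beta$ and $g=\beta+\gamma/(u-d)$, $\gamma\ne0$, remain. The first belongs to the list of Theorem 1 if $\beta=0$ or $\alpha\in\{0,1,-1\}$. The second belongs to it if $g(0)=0$. The other possibilities form three families, for which we let the sign $e_n$ change. In what follows, the vertices $\mathsf P,\mathsf M,\mathsf A,\mathsf B$, with or without primes, have the signs
$$
\mathsf P:(+,+),\qquad \mathsf M:(-,-),\qquad \mathsf A:(+,-),\qquad \mathsf B:(-,+).
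$$
Along every edge we shall have $uu'=O(\k)$, so (C1) holds and $\rho=O(1)$. Moreover $\rho=O(\delta)$ when both domains are bounded.

\medskip
\noindent
$\bullet$ {\em The family $g=\alpha u+\beta$ with $\alpha\beta\ne0$ and $\alpha^2\ne1$}. We take the edges
$$
\mathsf B\to\mathsf A,\qquad \mathsf B'\to\mathsf P\to\mathsf A',
$$
together with an edge from each of $\mathsf A,\mathsf A'$ to each of $\mathsf B,\mathsf B'$. The points $-\beta/\alpha$ and $\beta/(\alpha^{-1}-\alpha)$ are finite, distinct and non-zero. Choose small disjoint discs about them. Let the first be $D_{\mathsf A}=D_{\mathsf B}$, let the second be $D_{\mathsf A'}=D_{\mathsf B'}$, and put $D_{\mathsf P}=\{|\delta u-\alpha^{-1}|<\varepsilon\}$.

At $\mathsf P$ we write (\ref{E}) as
\be
u_n=(\k-\beta+\rho_{n-1}+\rho_n)/\alpha=\k/\alpha+O(1).
\label{atP}
\ee
At the other vertices we write it as
$$
u_n=\frac{\beta}{\tau-\alpha},\qquad \tau=\frac{e_{n-1}\rho_{n-1}+e_n\rho_n}{u_n}.
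$$
At $\mathsf A$ and $\mathsf B$ we have $\tau=O(\delta)$. At $\mathsf A'$ and $\mathsf B'$ we have $\tau=\delta u_{\mathsf P}+O(\delta)$, where $u_{\mathsf P}$ is the neighbouring value in $D_{\mathsf P}$. Hence (C3) holds if we first take $\varepsilon$ small and then $\k$ large.

A periodic path splits into short blocks $\mathsf B\mathsf A$ and long blocks $\mathsf B'\mathsf P\mathsf A'$. We count the edge leaving a block as part of it. By (\ref{m}) and (\ref{atP}), the two kinds of block contribute to $\mu$ the factors
$$
-1+O(\delta^2)\qquad\text{and}\qquad -\alpha^{-1}\big(1-\beta\delta+O(\delta^2)\big).
$$
Take $\k$ large with $|\arg(\beta\delta)|<\pi/4$. Consider the periodic paths with $j\ge1$ long blocks and at most $j$ short blocks per period. For them
$$
j^{-1}\log|\mu|=-\log|\alpha|-{\rm Re}(\beta\delta)+O(\delta^2)\ne0,
$$
whether or not $|\alpha|=1$. This gives (C4).

\medskip
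\noindent
$\bullet$ {\em The family $g=\beta+\gamma/(u-d)$ with $\beta\gamma\ne0$ and $\gamma\ne\beta d$}. The inverse of $g$ is $\psi(t)=d+\gamma/(t-\beta)$, and $\psi(0)$ is finite and non-zero. For a small fixed $\varepsilon$ take
$$
D_{\mathsf P}=\psi\big(\{|t-\k|<|\k|/2\}\big),\qquad D_{\mathsf A}=D_{\mathsf B}=\psi\big(\{|t|<\varepsilon\}\big),
$$
with the edges $\mathsf P\to\mathsf P$ and $\mathsf P\to\mathsf A\to\mathsf B\to\mathsf P$. All the domains are bounded and omit $0$. The right-hand side of (\ref{E}) is $\k+O(\delta)$ at $\mathsf P$ and $O(\delta)$ at $\mathsf A$ and $\mathsf B$. Applying $\psi$ to it gives (C3).

By (\ref{m}), the two edges at $\mathsf A$ together contribute $-1+O(\delta^2)$ to $\mu$. Every edge ending at $\mathsf P$ contributes $O(\delta)$. Thus $|\mu|<1$ on all periodic paths.

\medskip
\noindent
$\bullet$ {\em The family $g=\gamma/(u-d)$ with $\gamma\ne0$}. We take the edges $\mathsf P\to\mathsf P$ and $\mathsf P\to\mathsf A\to\mathsf M\to\mathsf B\to\mathsf P$, and the domains
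\begin{gather*}
D_{\mathsf P}=\{d+\gamma\delta\zeta:\ |\zeta-1|<\tfrac1{10}\},\qquad
D_{\mathsf M}=\{d+\gamma\delta\zeta:\ |\zeta+1|<\tfrac1{10}\},\\
D_{\mathsf A}=D_{\mathsf B}=\{|\delta u-2^{-1/2}|<\tfrac12\}.
\end{gather*}
For large $\k$ they omit $0$, whether or not $d=0$. At $\mathsf P$ and $\mathsf M$, equation (\ref{E}) reads
$$
\zeta=\pm\frac{\k}{\k+\rho_{n-1}+\rho_n}=\pm1+O(\delta).
$$
Each of $\mathsf A$ and $\mathsf B$ has one neighbour $u_{\mathsf P}=d+\gamma\delta\zeta_{\mathsf P}$ and one neighbour $u_{\mathsf M}=d+\gamma\delta\zeta_{\mathsf M}$. At these vertices (\ref{E}) reads
$$
\frac{\gamma}{u-d}=\rho(uu_{\mathsf P})-\rho(uu_{\mathsf M})=\delta u\,(u_{\mathsf P}-u_{\mathsf M})\,E .
$$
Here $E$ is the mean of $(1+4\delta^2t)^{-1/2}$ over the segment from $uu_{\mathsf M}$ to $uu_{\mathsf P}$. It is holomorphic and equals $1+O(\delta)$. The equation therefore follows from
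$$
u=\k\,\big[(\zeta_{\mathsf P}-\zeta_{\mathsf M})(1-d/u)\,E\big]^{-1/2}.
$$
Since $|\zeta_{\mathsf P}-\zeta_{\mathsf M}-2|<1/5$, condition (C3) holds for large $\k$.

The ratio $u_{\mathsf P}/u_{\mathsf M}$ is bounded. By (\ref{m}), one passage through $\mathsf P\to\mathsf A\to\mathsf M\to\mathsf B\to\mathsf P$ then contributes $O(1)$ to $\mu$, while an edge $\mathsf P\to\mathsf P$ contributes $O(\delta)$. So $|\mu|<1$ whenever each passage is followed by at least one edge $\mathsf P\to\mathsf P$, and (C4) holds.

\medskip
Each of the three families has chains for an open set of $\k$, so all three are excluded. This completes the proof of Proposition 2, and hence of Theorem 1. \hfill$\Box$

\section{Numerical integrators and round lenses}

In this section $X=\CC^{2N}$. An {\it additional integral} means one that is independent of the angular momenta and belongs to one of the classes in Theorem 1(c). It may be entire in the momenta, or rational in them, or meromorphic in them and rotation invariant.

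\medskip
\noindent
$\bullet$ {\em The St\"ormer--Verlet scheme}. For the potential $\mathcal V(\q^2)$ and the step size $h\ne0$, the scheme is (\ref{map}) with
$$
f(u)=2-2h^2\mathcal V'(u).
$$
The physical momentum is an affine function of $\p$ for fixed $\q$, so both momenta give the same classes of integrals. By Theorem 1, and up to an additive constant in $\mathcal V$, an additional integral exists exactly for
\begin{align*}
\mathcal V&=A\,\q^2, && \text{any }h,\\
\mathcal V&=A\,\q^2+B\log(\q^2+c), && h^2A=1,\\
\mathcal V&=A\,\q^2+B\log\q^2, && h^2A=\tfrac12\ \text{ or }\ h^2A=\tfrac32 .
\end{align*}
In particular, an anharmonic central potential has such an exactly conserved modified energy for at most three values of $h^2$.

\medskip
\noindent
$\bullet$ {\em The Kepler--Coulomb problem and the nonlinear oscillators}. The potential $-k/\sqrt{\q^2}$ with $k\ne0$ is not in this list, and neither is any polynomial of degree at least two in $\q^2$. Their St\"ormer--Verlet maps have no additional integral for any step size. Part (c) of Theorem 1 allows the integral to depend on $\sqrt{\q^2}$, as the Kepler energy and the Laplace--Runge--Lenz vector do.

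\medskip
\noindent
$\bullet$ {\em Round thin lenses}. Let $N=2$. Consider a kick $-K(\q^2)\,\q$ in the transverse momentum, followed by linear transport. Suppose that the transport acts on position and momentum in both planes by the same matrix $M\in SL(2,\mathbb R)$, with $M_{12}\ne0$. The positions at the lens satisfy (\ref{map}) with
$$
f(u)={\rm tr}\,M-M_{12}K(u).
$$
If $K$ is analytic on the axis $u=0$, an additional integral exists only when $f=a/(1+cu)$. Thus the axially symmetric McMillan lens of \cite{DP} is the only nonlinear possibility. In particular, the kick of a round Gaussian beam, $K=k(1-e^{-u/2\sigma^2})/u$ with $k\ne0$, has no additional integral for any tune or strength.

\medskip
Two classes of integrals are not covered by Theorem 1. The first consists of transcendental meromorphic integrals that have poles and do not commute with $C$, since we have no way to extract from them an integral with a weight. The second consists of integrals that are analytic only near the real phase space, since our orbits are in general complex. It would also be natural to apply the same limit to periodic sequences of different kicks, which describe higher-order splitting methods and rings with several lenses.

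\end{document}
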